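\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\fS{{\mathfrak S}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\bs{{\mathbf s}}
\def\GL{\mathrm{GL}}
\def\Ad{\mathrm{Ad}}
\def\Prism{{\boldsymbol\Delta}}
\def\Disp{G\text{-}\mathrm{Disp}_\mu}

\begin{document}

\title[Prismatic $G$-displays of arbitrary type]{Prismatic $G$-displays of arbitrary type over complete regular local rings}
\author{Claude}
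\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a smooth affine group scheme over $\Z_p$ with a cocharacter $\mu$. For $1$-bounded $\mu$, Ito proved that prismatic $G$-$\mu$-displays over a complete regular local ring with perfect residue field are classified by their values at a prism of Breuil--Kisin type. We remove the hypothesis on $\mu$. Evaluation is always fully faithful. In mixed characteristic, its essential image is cut out by Griffiths transversality and by the integrality of Taylor polynomials of explicit degrees, and these degrees are optimal.

The criterion holds for $\O_E$-prisms as well. Over $\Z_p$, it only requires the type to be prescribed at the generic point, so it applies to parahoric group schemes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A prismatic $F$-crystal in the sense of Bhatt--Scholze \cite{BS,BS2} is a compatible family of Frobenius modules, one for each prism. Over a complete regular local ring, one would like to replace this family by its value at a single prism of Breuil--Kisin type. Ito \cite{Ito} showed that this can be done for prismatic $G$-$\mu$-displays when $\mu$ is $1$-bounded. Here we treat all cocharacters. We prove that the value always determines the family, and we decide which values occur.

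\subsection{Prismatic $F$-crystals}\label{ss:introGL}

We start with the case of vector bundles. Let $k$ be a perfect field of characteristic $p>0$, and let $\fS=W(k)[[t_1,\dots,t_n]]$ with $\phi(t_i)=t_i^p$. Choose $\cE\in\fS$ whose constant term is a uniformizer of $W(k)$, and put $R=\fS/\cE$. Every complete regular local ring with residue field $k$ arises in this way.

Let $M$ be a Breuil--Kisin module over $(\fS,(\cE))$, with Frobenius matrix $X\in\GL_N(\fS[1/\cE])$. There is a unique matrix $Y$ over $W(k)[1/p][[t_1,\dots,t_n]]$ with
\[
X\phi(Y)=YX(0),\qquad Y(0)=1.
\]
Its columns are the horizontal sections of a connection compatible with Frobenius. We consider two conditions on this connection.

First, $Y$ is meromorphic on the open unit polydisc. We call $M$ \emph{transversal} if the matrices $\omega_i=\cE\,(\partial Y/\partial t_i)Y^{-1}$ have no pole along $\cE=0$. This is Griffiths transversality.

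Second, fix $i$ and adjoin a variable $x$ with $\phi(t_i+x)=(t_i+x)^p$. For an integer $m=\sum m_jp^j$ with $0\le m_j<p$, put $b_m=\prod_j\delta^j(x/\cE)^{m_j}$. The Taylor series of the connection has a unique expansion
\[
Y(t_1,\dots,t_i+x,\dots,t_n)\,Y^{-1}=1+c_1b_1+c_2b_2+\cdots
\]
with matrices $c_m$ over $W(k)[1/p][[t_1,\dots,t_n]]$. We call $M$ \emph{$a$-integral in direction $i$} if, for $1\le m\le a$, the reduction of $c_m$ modulo $t_i^{a+1-m}$ has coefficients in $W(k)$. This condition depends only on $M/t_i^{a+1}M$. It is empty for $a=0$. For $a=1$, it says that $\cE\,(\partial X/\partial t_i)X^{-1}$ is integral modulo $t_i$.

Suppose that $p\neq0$ in $R$. Let $e_i\ge0$ be the exponent of $t_i$ in $\cE\bmod p$; for $n=1$ this is the absolute ramification index of $R$. Given an integer $h\ge1$, we put
\begin{equation}\label{eq:ai}
a_i=\Big\lfloor\frac{e_i(h-1)}{p-1}\Big\rfloor .
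\end{equation}

\begin{thm}[A special case of Theorem \ref{thm:main}]\label{thm:introGL}
Assume that $p\ne0$ in $R$ and that $\cE^hM\subset F_M(\phi^*M)\subset M$. Then $M$ is the value of a prismatic $F$-crystal on $(R)_\Prism$ if and only if it is transversal and $a_i$-integral in direction $i$ for every $i$.
\end{thm}

For $R=\O_K$, this gives a finite test, valid in all weights, for a $G_{K_\infty}$-stable lattice in a crystalline representation to be $G_K$-stable (Corollary \ref{cor:lattice}).

\subsection{Prismatic $G$-$\mu$-displays}

Let $G$ be a smooth affine group scheme over $\Z_p$, with Lie algebra $\fg$, and let $\mu$ be a cocharacter of $G_{W(k)}$. We say that $\mu$ is \emph{$h$-bounded} if all weights of $\Ad\circ\mu^{-1}$ are $\le h$. The definitions above make sense for $G$-$\mu$-displays over $(\fS,(\cE))$. Ito's theorem \cite[Theorem 1.2.1]{Ito} says that the evaluation functor
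\begin{equation}\label{eq:ev}
\Disp((R)_\Prism)\to\Disp(\fS,(\cE))
\end{equation}
is an equivalence if $\mu$ is $1$-bounded. Our main result describes this functor for every $\mu$.

\begin{thm}[Proposition \ref{prop:descent}, Corollary \ref{cor:first}, Theorem \ref{thm:main}]\label{thm:intro}
Let $\mu$ be any cocharacter, and choose $h\ge1$ such that $\mu$ is $h$-bounded.
\begin{enumerate}
\item The functor \eqref{eq:ev} is fully faithful. It is an equivalence if and only if $n=0$ or $\mu$ is $1$-bounded.
\item If $p\ne0$ in $R$, its essential image consists of the displays which are transversal and $a_i$-integral in direction $i$ for every $i$.
\item If $p=0$ in $R$, its essential image consists of the displays with $\omega_i\in\fg\otimes\fS$ for every $i$.
\end{enumerate}
\end{thm}

The substance is in (2). For $h=1$ both conditions there are automatic, and one recovers Ito's theorem. For small $h$ the criterion takes a simpler form. A transversal display has \emph{residues} $\Theta_i=\omega_i\bmod\cE$, which lie in $\fg\otimes R[1/p]$. For $n=1$, the residue is a multiple of the Sen operator.

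\begin{cor}[Corollary \ref{cor:small}]\label{cor:intro}
Assume that $p\ne0$ in $R$, and put $e=\max_ie_i$.
\begin{enumerate}
\item If $e(h-1)<p-1$, the essential image of \eqref{eq:ev} consists of the transversal displays.
\item If $e(h-p)<p-1$, for instance if $h\le p$, it consists of the transversal displays whose residues lie in $\fg\otimes R$.
\end{enumerate}
\end{cor}

\begin{thm}[Theorem \ref{thm:sharp}]
For all $p$ and all $n,e,h\ge1$, these bounds are optimal. The integer $\lfloor e(h-1)/(p-1)\rfloor$, if positive, cannot be lowered in Theorem \ref{thm:intro}, and each part of Corollary \ref{cor:intro} has a counterexample as soon as its inequality fails.
\end{thm}

\begin{rem}
Suppose that $p\ne0$ in $R$. Full faithfulness, Theorem \ref{thm:intro} (2) and Corollary \ref{cor:intro} hold more generally for $G$-Breuil--Kisin modules which are of type $\mu$ only at the generic point of $\operatorname{Spec}R$. Then $\mu$ need only be a cocharacter of the geometric generic fiber of $G$. This extends Ito's theorem already for $h=1$. For example, let $G$ be a parahoric group scheme, with no condition on $p$ or on ramification. Then every $G$-Breuil--Kisin module over $(\fS,(\cE))$ of minuscule generic type extends uniquely to $(R)_\Prism$.
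\end{rem}

\begin{rem}
Ito's theorem is proved for $\O_E$-prisms, where $E/\Q_p$ is finite with residue field $\F_q$. We prove Theorem \ref{thm:intro} (1) and (2) in the same generality, with $q$ in place of $p$ in \eqref{eq:ai}. We do not claim that the bounds are optimal for $E\ne\Q_p$, nor for each individual triple $(G,\mu,\cE)$.
\end{rem}

Here is the idea of the proof. We embed the coproduct of two copies of $(\fS,(\cE))$ in a power series ring over $W(k)[1/p]$. There the Taylor series is the only candidate for a descent datum, and the question is whether all the $c_m$ are integral. We first show that their denominators are bounded exactly when the display is transversal. It remains to remove the denominators. Using a faithful representation would lose the bound $h$, so the problem is nonlinear. We follow a Gauss valuation of the Taylor series as the radius varies, and use a maximum principle to show that it cannot change sign.

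\subsection{Earlier work}

In the $1$-bounded case, Ito's theorem was preceded by results of Levin \cite{Levin} and Ansch\"utz--Le Bras \cite{ALB} in dimension one. Gardner--Madapusi \cite{GM} and Madapusi--Mondal \cite{MM} have since treated far more general base rings, for $1$-bounded cocharacters and for weights $0,1$, respectively.

For higher weights, the results closest to ours concern $R=\O_K$. There Kisin \cite{Kisin} and Bhatt--Scholze \cite{BS2} give full faithfulness and describe the image up to isogeny. The inequality $e(h-1)<p-1$ appears in Ozeki's full faithfulness theorem for torsion crystalline representations \cite{Oz1,Oz2}. For the integrality of the residue attached to a crystalline lattice, see Gao--Liu \cite{GL}.

The strongest integral results that we know of in the literature are due to Pham--Yin \cite{PY}, who work with $K/\Q_p$ finite and with split reductive groups. They show in \cite[Proposition 1.6]{PY} that $G_{K_\infty}$-stable lattices are $G_K$-stable under a bound on the Hodge type. Their type may vary with the embedding of $K$ into the coefficient field; when it does not, their bound is $e(h-1)<p-1$. For $h\le p$, they classify crystalline lattices by Breuil--Kisin modules with a connection which is integral over $\fS[\cE/p]^\wedge_p$ \cite[Proposition 1.7]{PY}. So in their setting, Corollary \ref{cor:intro} (1) is essentially their result, and Corollary \ref{cor:intro} (2) reduces their integrality condition to one on the residue. Theorem \ref{thm:intro} has no restriction on $h$, on $\dim R$, or on $G$.

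Several of our tools are known. The matrix $Y$ comes from Dwork's trick \cite{Katz,Kisin}, and Theorem \ref{thm:intro} (3) is a form of the classical description of crystals by connections. Bases of prismatic envelopes like $(b_m)$ are used by Antieau--Krause--Nikolaus \cite{AKN}. The idea of bounding the denominators of a descent datum by its Frobenius equation is due to Du--Liu \cite{DL} and Pham \cite{Pham}. Our counterexamples develop the use of crystalline lifts of a Kummer class in \cite{GLS,Oz1,Oz2}.

\subsection{Outline of this paper}

Section \ref{s:coprod} describes the coproduct. In Section \ref{s:conn} we prove full faithfulness and study transversality. The main theorem is proved in Section \ref{s:main}, and its optimality in Section \ref{s:sharp}.

\subsection*{Notation}

Let $E/\Q_p$ be finite, with uniformizer $\pi$ and residue field $\F_q\subset k$. Put $\O=W(k)\otimes_{W(\F_q)}\O_E$ and $L=\O[1/\pi]$, and let $v$ be the valuation of $L$ with $v(\pi)=1$. By $\delta$-rings and prisms we mean the $\delta_E$-rings and $\O_E$-prisms of \cite[Section 2]{Ito}, so that $\phi(z)=z^q+\pi\delta(z)$. Put $A=\O[[t_1,\dots,t_n]]$, with $\phi(t_i)=t_i^q$ and $\partial_i=\partial/\partial t_i$. We fix $d\in A$ whose constant term is a uniformizer of $\O$, and write $R=A/d$ and $d_j=\phi^j(d)$.

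Let $G$ be a smooth affine group scheme over $\O_E$, with Lie algebra $\fg$. We fix a closed immersion $G\subset\mathrm{SL}_N$. A point of $G$ is then defined over a subring as soon as its matrix entries are. The valuation of a matrix is the minimum of the valuations of its entries.

\section{The coproduct of two Breuil--Kisin prisms}\label{s:coprod}

Let $A^{(2)}$ and $A^{(3)}$ be the rings underlying the coproducts of two and three copies of $(A,(d))$ in $(R)_\Prism$. By \cite[Lemma 6.2.4]{Ito}, $A^{(2)}$ is the prismatic envelope
\[
A[[x_1,\dots,x_n]]\{x_1/d,\dots,x_n/d\}^\wedge_{(\pi,d)},\qquad \phi(x_i)=(t_i+x_i)^q-t_i^q .
\]
The two maps from $A$ are the obvious one and $p_2\colon t_i\mapsto t_i+x_i$. In this section we realize $A^{(2)}$ as a ring of power series and equip it with valuations.

\subsection{An explicit basis}

\begin{lem}\label{lem:delta}
Let $C$ be a $\delta$-ring over $A$, and let $y\in C$ satisfy $\delta(t_i+dy)=0$. Put $y_j=\delta^j(y)$. For $m=\sum m_jq^j$ with $0\le m_j<q$, put $b_m=\prod_jy_j^{m_j}$. Give $y_j$ the weight $q^j$, and let $F_r$ be the $A$-span of the monomials in the $y_j$ of weight $\le r$.
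\begin{enumerate}
\item There are $u_j\in A$ with $y_j^q\equiv(u_jd^{q^{j+1}}-\pi)y_{j+1}$ modulo $F_{q^{j+1}-1}$.
\item The module $F_r$ is spanned by $b_0,\dots,b_r$.
\item We have $\phi(b_m)\in\sum_rAd^rb_r$ for all $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum and product rules give $\delta(F_r)\subset F_{qr}$. Put $z_j=d^{q^j}y_j$ and $S_j=A[z_0,\dots,z_j]$. We claim that
\begin{equation}\label{eq:phiy}
\phi(y_j)=u_jz_{j+1}+\rho_j\quad\text{with }u_j\in A,\ \rho_j\in S_j\cap F_{q^{j+1}-1}.
\end{equation}
The hypothesis on $y$ says that
\[
\sum_{0<l<q}\frac1\pi\binom ql t_i^{q-l}z_0^l=\delta(z_0)=\delta(d)\phi(y)+z_1 .
\]
As $\delta(d)$ is a unit, this proves \eqref{eq:phiy} for $j=0$.

Assume \eqref{eq:phiy} up to $j$. For $l\le j$ we have $\delta(z_l)=\delta(d^{q^l})\phi(y_l)+z_{l+1}\in S_{j+1}$, so $\delta(S_j)\subset S_{j+1}$. Put $\alpha=u_jd^{q^{j+1}}$. Applying $\delta$, which commutes with $\phi$, to \eqref{eq:phiy} gives
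\[
(1-\delta(\alpha))\phi(y_{j+1})=u_j^qz_{j+2}+\delta(\rho_j)-\sum_{0<l<q}\frac1\pi\binom ql(u_jz_{j+1})^l\rho_j^{q-l}.
\]
The last two terms lie in $S_{j+1}\cap F_{q^{j+2}-1}$. Since $\alpha\in d^2A$, the element $\delta(\alpha)$ lies in the maximal ideal of $A$. The claim follows.

Now (1) holds because $\phi(y_j)=y_j^q+\pi y_{j+1}$. By (1), a monomial of weight $r$ divisible by some $y_j^q$ is congruent modulo $F_{r-1}$ to a multiple of a monomial with fewer factors. This gives (2). Finally, $\phi(b_m)\in\bigcup_jS_j\subset\sum_rd^rF_r$, which gives (3).
\end{proof}

Put
\[
B_0=L[[t_1,\dots,t_n]],\qquad B_i=B_0[[x_i]],\qquad B=B_0[[x_1,\dots,x_n]].
\]
These are $\delta$-rings, and all $d_j$ are units in them. Let $\fn$ be the maximal ideal of $B$, and let $\fn_i=(t_i,x_i)B_i$. Lemma \ref{lem:delta}, applied to $x_i/d\in B_i$, gives elements $b_{i,m}\in B_i$. They lie in $x_iB_i$ if $m\ge1$. For $\alpha\in\Z_{\ge0}^n$, put $b_\alpha=\prod_ib_{i,\alpha_i}$.

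\begin{prop}\label{prop:basis}\
\begin{enumerate}
\item Every element of $B$ is uniquely an $\fn$-adically convergent sum $\sum c_\alpha b_\alpha$ with $c_\alpha\in B_0$. An element $\sum c_mb_{i,m}$ of $B_i$ lies in $\fn_i^r$ if and only if $t_i^{r-m}$ divides $c_m$ for all $m<r$.
\item The set $D=\prod_\alpha Ab_\alpha$ is a closed $\delta$-subring of $B$ containing $A[[x_1/d,\dots,x_n/d]]$. Its ideal $K=\prod_{\alpha\ne0}Ab_\alpha$ satisfies $\phi(K)\subset dK$.
\item The ring $A^{(2)}$ is the subring of $D$ on which $c_\alpha\to0$ in the $(\pi,d)$-adic topology. We have $\phi(D)\subset A^{(2)}$ and $D\cap A^{(2)}[1/d]=A^{(2)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\delta(\fn_i^r)\subset\fn_i^{qr}$, we have $b_{i,m}\in\fn_i^m$. By Lemma \ref{lem:delta} (1), $b_{i,m}$ is a polynomial in $x_i$ of degree $m$ whose leading coefficient is a unit of $B_0$. Hence the $t_i^{r-m}b_{i,m}$ with $0\le m\le r$ form a basis of $\fn_i^r/\fn_i^{r+1}$ over $B_0/t_i$. Taking products, the $\underline t^\beta b_\alpha$ with $|\alpha|+|\beta|=r$ form an $L$-basis of $\fn^r/\fn^{r+1}$.

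(2) By Lemma \ref{lem:delta} (2), $D$ is the $\fn$-adic closure of the $\delta$-subring generated by $A$ and the $x_i/d$. Lemma \ref{lem:delta} (3) gives
\begin{equation}\label{eq:phiD}
\phi(D)\subset\prod_\alpha Ad^{|\alpha|}b_\alpha .
\end{equation}
As $K=D\cap(x_1,\dots,x_n)$ is stable under $\phi$, we get $\phi(K)\subset dK$.

(3) As an $A$-module, $D$ is a product of copies of $A$. So $(D,(d))$ is a bounded prism, and the universal property of the envelope gives a map $A^{(2)}\to D$. By Lemma \ref{lem:delta} (2) for $C=A^{(2)}$, every element of $A^{(2)}$ is a sum $\sum c_\alpha b_\alpha$ with $c_\alpha\to0$. Thus the map is injective with the stated image. The last two assertions follow from \eqref{eq:phiD} and the Artin--Rees lemma, respectively.
\end{proof}

We write $D_i=D\cap B_i$ and $K_i=K\cap B_i$. Note that $p_2(d)/d\in1+K\subset D^\times$.

The ring $A^{(3)}$ is the completed tensor product of two copies of $A^{(2)}$ over $A$. It therefore embeds in $B\widehat\otimes_{B_0}B$, a power series ring over $L$ in $3n$ variables. This embedding is compatible with $\phi$ and with the augmentations.

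\subsection{Valuations}\label{ss:val}

Whenever an index $i$ is fixed, we abbreviate
\[
t=t_i,\qquad x=x_i,\qquad y=x/d,\qquad b_m=b_{i,m},\qquad \partial=\partial_i,
\]
and we write $f'$ for the image of $f\in B_0$ under $t\mapsto t+x$.

For $\bs\in\mathbb R_{\ge0}^n$, define a function on $B_i$, with values in $[-\infty,\infty]$, by
\[
w_\bs\Big(\sum a_{\beta,m}\underline t^\beta b_m\Big)=\inf\,\big(v(a_{\beta,m})+\bs\cdot\beta+s_im\big)\qquad(a_{\beta,m}\in L).
\]
Lower bounds for $w_\bs$ pass to $\fn$-adic limits. We have $w_\bs\ge rs_i$ on $D_i\cap\fn_i^r$. Applying this to $b_lb_m$ and to $\phi(b_m)/d$, we obtain
\begin{gather}
w_\bs(fg)\ge w_\bs(f)+w_\bs(g),\qquad w_\bs(\phi(f))\ge w_{q\bs}(f),\label{eq:val1}\\
w_\bs(\phi(f))\ge w_{q\bs}(f)+w_\bs(d)\quad\text{if }f\in xB_i.\label{eq:val2}
\end{gather}
If $c\in A$ and $w_\bs(f)>-\infty$, then $w_\bs(cf)=w_\bs(c)+w_\bs(f)$. Indeed, Gauss's lemma gives this for $\bs+(\varepsilon,\dots,\varepsilon)$ with $\varepsilon>0$, and we may let $\varepsilon\to0$.

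We also need a second basis, made of divided powers. Put $\gamma(z)=z^q/\pi$. For $m=\sum m_jq^j$ as before, put
\[
\gamma_m=\prod_j\gamma^j(y)^{m_j}=y^m/\pi^{\nu(m)},\qquad\nu(m)=\sum_{j\ge1}\lfloor m/q^j\rfloor .
\]
If $E=\Q_p$, then $\gamma_m$ is a unit multiple of $y^m/m!$. For $\lambda\ge0$ and $c_m\in B_0$, set
\[
w_{\bs,\lambda}\Big(\sum c_m\gamma_m\Big)=\inf\,\big(w_\bs(c_m)+m(s_i+\lambda)\big).
\]

\begin{lem}\label{lem:pd}\
\begin{enumerate}
\item We have $w_{\bs,\lambda}(fg)\ge w_{\bs,\lambda}(f)+w_{\bs,\lambda}(g)$. For $z\in xB_i$ we have $w_{\bs,\lambda}(\gamma(z))\ge qw_{\bs,\lambda}(z)$.
\item If $w_\bs(d)\ge1$, then $w_{\bs,0}=w_\bs$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\gamma(cz)=c^q\gamma(z)$, and $\gamma(z_1+z_2)-\gamma(z_1)-\gamma(z_2)$ is a form of degree $q$ in $z_1,z_2$ over $\O_E$. So an inequality $w(\gamma(z))\ge qw(z)$ need only be checked on a basis.

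(1) This follows from $\nu(l+m)\ge\nu(l)+\nu(m)$, and from $\nu(qm)=m+\nu(m)\ge q\nu(m)+1$ for $m\ge1$.

(2) For $m\ge1$ we have $\gamma(b_m)=(d/\pi)\cdot\phi(b_m)/d-\delta(b_m)$. Both $\phi(b_m)/d$ and $\delta(b_m)$ lie in $D_i\cap\fn_i^{qm}$. Hence $w_\bs(\gamma(z))\ge qw_\bs(z)$ on $xB_i$, and so $w_\bs(\gamma_m)\ge ms_i$. This proves $w_\bs\ge w_{\bs,0}$.

Write $\gamma_m=\sum_{l\le m}c_lb_l$, so that $w_\bs(c_l)\ge(m-l)s_i$. By Lemma \ref{lem:delta} (1), $c_m$ is a product of elements $u_jd^{q^{j+1}}/\pi-1$. Since $w_\bs(d^q/\pi)>0$, we have $w_\bs(c_m^{-1})\ge0$. Induction on $m$ now gives $w_{\bs,0}(b_m)\ge ms_i$, which is the opposite inequality.
\end{proof}

\section{The connection of a $G$-Breuil--Kisin module}\label{s:conn}

In this section we identify the only possible descent datum on a $G$-Breuil--Kisin module, and we determine when it has bounded denominators.

\subsection{$G$-Breuil--Kisin modules}

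A $G$-Breuil--Kisin module over $(A,(d))$ is a $G$-torsor $\cP$ over $A$ with an isomorphism $\phi^*\cP[1/d]\simeq\cP[1/d]$. We call $\cP$ \emph{prismatic} if it extends to a compatible family of such objects on $(R)_\Prism$. We use the following facts from \cite{Ito}.
\begin{itemize}
\item Compatible families are equivalent to $G$-Breuil--Kisin modules over $(A,(d))$ with a descent datum over $A^{(2)}$ \cite[Remark 5.1.3, Proposition 6.2.1]{Ito}.
\item $G$-$\mu$-displays are equivalent to $G$-Breuil--Kisin modules of type $\mu$, and being of type $\mu$ is local for the flat topology \cite[Proposition 5.3.8, Corollary 5.3.9]{Ito}.
\end{itemize}
Thus $\Disp((R)_\Prism)$ is the groupoid of compatible families whose value at $(A,(d))$ is of type $\mu$.

The torsor $\cP$ becomes trivial after a finite Galois extension of $k$. Its Frobenius is then given by some $X\in G(A[1/d])$, determined up to $X\mapsto g^{-1}X\phi(g)$ with $g\in G(A)$. If $\cP$ is of type $\mu$, we can arrange that $X\in\mu(d)G(A)$ \cite[Lemma 6.4.8]{Ito}. All conditions defined below are insensitive to finite extensions of $k$. The same is true of being prismatic, by Galois descent and the uniqueness of descent data proved in Proposition \ref{prop:descent}. So we always assume that $\cP$ is given by such an $X$.

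\begin{defn}
Assume that $\pi\ne0$ in $R$. Let $V$ be the completed strict henselization of the discrete valuation ring $A_{(d)}$. It contains an algebraic closure $\overline L$ of $L$. For a cocharacter $\mu$ of $G_{\overline L}$, we say that $\cP$ is \emph{generically of type $\mu$} if $X\in G(V)\mu(d)G(V)$.
\end{defn}

Type $\mu$ implies generic type $\mu$. Suppose that $\cP$ is generically of type $\mu$, where $\mu$ is $h$-bounded and $h\ge1$. Then
\begin{equation}\label{eq:bounded}
d^h\Ad(X)(\fg\otimes A)\subset\fg\otimes A,\qquad d^h\partial_i(X)X^{-1}\in\fg\otimes A .
\end{equation}
Indeed, $\partial_i$ extends to a derivation of $V$ over $\overline L$, both statements are clear over $V$, and $V\cap A[1/d]=A$.

\subsection{The Taylor series}

\begin{lem}\label{lem:dwork}
Let $C$ be $B_0$, $B$ or $B\widehat\otimes_{B_0}B$. Let $X_1,X_2\in G(C)$ and $g_0\in G(L)$ satisfy $X_2(0)\phi(g_0)=g_0X_1(0)$. Then there is a unique $g\in G(C)$ with $g(0)=g_0$ and $X_2\phi(g)=gX_1$.
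\end{lem}

\begin{proof}
The Frobenius maps the maximal ideal of $C$ into its $q$-th power. So $g\mapsto X_2\phi(g)X_1^{-1}$ is a contraction of the set of lifts of $g_0$.
\end{proof}

Let $Y\in G(B_0)$ be the solution of $X\phi(Y)=YX(0)$ with $Y(0)=1$. Put
\[
\epsilon=p_2(Y)Y^{-1}\in G(B),\qquad\omega_i=d\,\partial_i(Y)Y^{-1}\in\fg\otimes B_0 .
\]
Let $\epsilon_i\in G(B_i)$ be obtained from $\epsilon$ by setting $x_j=0$ for $j\ne i$. A change of trivialization replaces $Y$ by $g^{-1}Yg(0)$ and $\epsilon$ by $p_2(g)^{-1}\epsilon g$. We have $\epsilon=p_2(X)\phi(\epsilon)X^{-1}$. For fixed $i$, direct computation gives
\begin{align}
\epsilon_i&=X'\phi(\epsilon_i)X^{-1},\label{eq:eps}\\
\omega_i&=d\,\partial(X)X^{-1}+(q/d_1)\,t^{q-1}d\,\Ad(X)\phi(\omega_i),\label{eq:omega}\\
\epsilon_i&=\sum_mP_m\frac{y^m}{m!},\qquad P_{m+1}=d\,\partial(P_m)-m\,\partial(d)P_m+P_m\omega_i,\label{eq:P}
\end{align}
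where $P_m=d^m\partial^m(Y)Y^{-1}$.

Let $\ell(f)$ be the coefficient of $y$ in $f\in B_i=B_0[[y]]$, so that $\omega_i=\ell(\epsilon_i)$. By induction, $\delta^j(y)\equiv(q/\pi)^jt^{q^j-1}x/d_j$ modulo $x^2$. Therefore
\begin{equation}\label{eq:ell}
\ell\Big(\sum c_mb_m\Big)=c_1+d\sum_{j\ge1}c_{q^j}(q/\pi)^j\,\frac{t^{q^j-1}}{d_j}.
\end{equation}

\begin{prop}\label{prop:descent}
Evaluation at $(A,(d))$ is fully faithful on compatible families of $G$-Breuil--Kisin modules. Moreover, the following are equivalent:
\begin{enumerate}
\item $\cP$ is prismatic.
\item $\epsilon\in G(D)$.
\item $\epsilon_i\in G(D_i)$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
A descent datum is an element $g\in G(A^{(2)})$ with $p_2(X)\phi(g)=gX$ which satisfies the cocycle condition. That condition forces $g\equiv1$ modulo $(x_1,\dots,x_n)$. So $g=\epsilon$ by Lemma \ref{lem:dwork}, and (1) implies (2). Next, let $g\in G(A)$ be an isomorphism between two modules, with Taylor series $\epsilon$ and $\tilde\epsilon$. The same lemma gives $p_2(g)\epsilon=\tilde\epsilon g$. This proves full faithfulness.

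Assume (2). Since $\epsilon=p_2(X)\phi(\epsilon)X^{-1}$, Proposition \ref{prop:basis} (3) gives $\epsilon\in G(A^{(2)})$. The failure of the cocycle condition is measured by an element $g\in G(A^{(3)})$ which satisfies $X\phi(g)=gX$ and maps to $1$ in $G(A)$. By Lemma \ref{lem:dwork}, $g=1$. Hence (1) holds.

Clearly (2) implies (3). Conversely, let $\sigma_i\colon B_i\to B$ be the substitution $t_j\mapsto t_j+x_j$ for $j<i$. It is a continuous map of $\delta$-rings, it sends $A$ into $D$, and $\sigma_i(d)/d\in1+K$. So $\sigma_i(D_i)\subset D$. As $\epsilon=\sigma_n(\epsilon_n)\cdots\sigma_1(\epsilon_1)$, we see that (3) implies (2).
\end{proof}

\begin{cor}\label{cor:first}\
\begin{enumerate}
\item Let $\mu$ be a cocharacter of $G_\O$. The functor $\Disp((R)_\Prism)\to\Disp(A,(d))$ is an equivalence if and only if $n=0$ or $\mu$ is $1$-bounded.
\item If $E=\Q_p$ and $p=0$ in $R$, then $\cP$ is prismatic if and only if $\omega_i\in\fg\otimes A$ for all $i$.
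\end{enumerate}
\end{cor}

\begin{proof}
(1) The case $n=0$ is trivial, and the $1$-bounded case is \cite[Theorem 6.1.3]{Ito}. Otherwise, choose $\xi\in\fg_\O\setminus\pi\fg_\O$ of weight $j\ge2$ for $\Ad\circ\mu^{-1}$. By smoothness there is $g\in G(A)$ with $g\equiv1+t_1\xi$ modulo $(t_1,\dots,t_n)^2$. For $X=\mu(d)g$, equation \eqref{eq:omega} gives $\omega_1(0)\in d(0)^{1-j}\xi+\fg_\O$. But $\omega_1(0)$ is integral for every prismatic module, by \eqref{eq:ell}.

(2) Here $D_i=\prod_mAy^m/m!$, by Lemma \ref{lem:pd} (2) with $\bs=0$. The assertion follows from \eqref{eq:P}.
\end{proof}

\subsection{Transversality}

From now on we assume that $\pi\ne0$ in $R$. For $s>0$, write $w_s=w_{(s,\dots,s)}$. Let $B_i^s\subset B_i$ be the ring of those series $\sum a_{\beta,m}\underline t^\beta b_m$ whose terms tend to zero for $w_s$. It is complete, it contains $D_i$, and $\phi(B_i^{qs})\subset B_i^s$. Its subring $B_0^s=B_0\cap B_i^s$ is the ring of functions on a closed polydisc. For $j\ge1$ we have $d_j-d^{q^j}\in\pi A^\times$, so $d$ and $d_j$ generate the unit ideal of $B_0^s$. Put
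\[
\cA=\bigcap_{s>0}B_0^s[1/d_1,1/d_2,\dots]\subset B_0 .
\]
Its elements are meromorphic on the open unit polydisc and regular along $d=0$.

\begin{lem}\label{lem:conv}
We have $Y\in G(B_0^3)$ and $\phi(Y)\in G(\cA)$. In particular $Y\in G(\cA[1/d])$.
\end{lem}

\begin{proof}
The matrix $Y$ is the limit of the sequence $Y_0=1$, $Y_{j+1}=X\phi(Y_j)X(0)^{-1}$. The difference $Y_{j+1}-Y_j$ vanishes to order $q^j$ at the origin. As $w_2(X)$ is finite, $w_2(Y_{j+1}-Y_j)\ge-C(j+1)$ for some constant $C$. Thus $w_3(Y_{j+1}-Y_j)\ge q^j-C(j+1)$, which proves the first assertion. Up to a constant factor on the right, $\phi(Y)$ equals $\phi(X)\cdots\phi^{j}(X)\phi^{j+1}(Y)$ for every $j$. This gives the second assertion.
\end{proof}

\begin{defn}
We say that $\cP$ is \emph{transversal} if $\omega_i\in\fg\otimes\cA$ for all $i$. In that case, the class $\Theta_i$ of $\omega_i$ modulo $d\cA$ is called the $i$-th \emph{residue}.
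\end{defn}

\begin{rem}\label{rem:h1}
If $\cP$ is generically of a $1$-bounded type, then it is transversal. This follows from \eqref{eq:bounded} and $\phi(Y)\in G(\cA)$ on differentiating $Y=X\phi(Y)X(0)^{-1}$.
\end{rem}

\begin{prop}\label{prop:bounded}
The module $\cP$ is transversal if and only if $\epsilon_i\in G(D_i[1/\pi])$ for all $i$. In that case, if $\epsilon_i=\sum c_mb_m$, then $\Theta_i$ is the class of $c_1$ and lies in $\fg\otimes R[1/\pi]$.
\end{prop}

\begin{proof}
Suppose that the $c_m$ have bounded denominators. For fixed $s$ and large $j$, we have $1/d_j\in B_0^s$ and $w_s(1/d_j)=-1$. So \eqref{eq:ell} gives $\omega_i\in c_1+dM_N(\cA)$. Moreover, $R[1/\pi]\to\cA/d\cA$ is injective. Indeed, if $f\in\cA$ and $df\in A[1/\pi]$, then $f\in B_0^s$ for all $s$, and $w_s(f)=w_s(df)-w_s(d)$ is bounded below.

Conversely, suppose that $\cP$ is transversal, and fix $i$.

\emph{Step 1: there is no pole along $d=0$.} Fix $s>0$. Choose $\kappa=d^r\theta$, where $\theta$ is a product of elements $d_j$ with $j\ge1$, such that $\kappa Y^{\pm1}\in M_N(B_0^s)$. Taylor's formula gives
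\[
\kappa'\kappa\,\epsilon_i=\sum_mC_my^m,\qquad C_m=\frac{d^m\partial^m(\kappa Y)}{m!}\,\kappa Y^{-1}\in M_N(B_0^s).
\]
Since $w_s(\partial^m(f)/m!)\ge w_s(f)-ms$ and $w_s(d)>0$, we have $w_s(C_m)+ms\to\infty$. By \eqref{eq:P}, all $P_m$ have entries in $\cA$. The Leibniz rule then shows that $C_m\in d^{2r}M_N(\cA)$. Since $d$ is comaximal with the $d_j$, we get $C_m\in d^{2r}M_N(B_0^s)$. Hence $\sum d^{-2r}C_my^m$ converges in $M_N(B_i^s)$. As $\kappa'/\kappa\in D_i^\times$, we conclude that $\theta^2\epsilon_i\in M_N(B_i^s)$.

\emph{Step 2: the denominators are bounded.} By \eqref{eq:eps}, there are $H\ge0$ and $X_1,X_2\in M_N(D_i)$ with
\begin{equation}\label{eq:linear}
d^H\epsilon_i=X_1\phi(\epsilon_i)X_2 .
\end{equation}
We have $\epsilon_i\in M_N(B_i^3)$, because for $s=3$ we may take $\kappa=1$ in Step 1. Suppose that $\epsilon_i\in M_N(B_i^{qs})$. Then $d^H\epsilon_i\in M_N(B_i^s)$. Step 1 and comaximality give $\epsilon_i\in M_N(B_i^s)$, and \eqref{eq:linear} gives
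\[
w_s(\epsilon_i)\ge w_{qs}(\epsilon_i)-Hw_s(d).
\]
Since $d\notin\pi A$, we have $w_s(d)\le Cs$ for some constant $C$. So $w_s(\epsilon_i)$ is bounded below as $s=3/q^j$ tends to zero. This means that $\epsilon_i\in M_N(D_i[1/\pi])$.
\end{proof}

\section{The essential image of the evaluation functor}\label{s:main}

We keep the assumption that $\pi\ne0$ in $R$. The main theorem is stated in Section \ref{ss:statement}. Sections \ref{ss:max}--\ref{ss:generic} contain the estimates, and the proof is completed in Section \ref{ss:proof}.

\subsection{Statement of the results}\label{ss:statement}

\begin{defn}
We say that $\cP$ is \emph{$a$-integral in direction $i$} if the entries of $\epsilon_i$ lie in $D_i+\fn_i^{a+1}$.
\end{defn}

This is independent of the trivialization. By Proposition \ref{prop:basis} (1), it agrees with the definition in Section \ref{ss:introGL}. It depends only on $X$ modulo $t_i^{a+1}$, which determines $Y$ modulo $t_i^{a+1}$.

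Let $e_i$ be the exponent of $t_i$ in $d\bmod\pi$. We fix $h\ge1$ and put $a_i=\lfloor e_i(h-1)/(q-1)\rfloor$.

\begin{thm}\label{thm:main}
Let $\mu$ be $h$-bounded. Assume that $\cP$ is of type $\mu$, or that $E=\Q_p$ and $\cP$ is generically of type $\mu$. Then $\cP$ is prismatic if and only if it is transversal and $a_i$-integral in direction $i$ for every $i$.
\end{thm}

\begin{cor}\label{cor:small}
Let $\cP$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $h=1$, then $\cP$ is prismatic.
\item If $e_i(h-1)<q-1$ for all $i$, then $\cP$ is prismatic if and only if it is transversal.
\item If $E=\Q_p$ and $e_i(h-p)<p-1$ for all $i$, then $\cP$ is prismatic if and only if it is transversal and $\Theta_i\in\fg\otimes R$ for all $i$.
\end{enumerate}
\end{cor}

If $E=\Q_p$ and $n=1$, then $R$ is the ring of integers of a $p$-adic field $\mathsf K$. Let $\varpi\in R$ be the image of $t_1$, and let $\mathsf K_\infty$ be generated by a compatible system of $p$-power roots of $\varpi$. We write $\Gamma_\infty\subset\Gamma$ for the absolute Galois groups of $\mathsf K_\infty$ and $\mathsf K$.

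\begin{cor}\label{cor:lattice}
Let $T$ be a $\Gamma_\infty$-stable lattice in a crystalline representation of $\Gamma$ whose Hodge--Tate weights lie in an interval of length $h$. Then $T$ is $\Gamma$-stable if and only if its Breuil--Kisin module is $a_1$-integral.
\end{cor}

\subsection{A maximum principle}\label{ss:max}

In Sections \ref{ss:max}--\ref{ss:generic}, $\mu$ is $h$-bounded, $\cP$ is transversal, and $i$ is a fixed index with $e_i\ge1$. We drop the index from $e_i$, $a_i$, $\epsilon_i$ and $\omega_i$. The definition of $a$ enters through the inequality
\[
\eta:=\frac{(q-1)(a+1)}e-(h-1)>0 .
\]
For $s\ge0$, let $\bs$ have $i$-th entry $s/e$ and all other entries zero. Put $v_s=w_\bs$ and $v_{s,\lambda}=w_{\bs,\lambda}$. Then
\[
v_s(t)=s/e,\qquad v_s(d)=\min(s,1),\qquad v_{1,0}=v_1,
\]
the last equality by Lemma \ref{lem:pd} (2). For fixed $f$, the function $s\mapsto v_s(f)$ is an infimum of nondecreasing affine functions. On an interval where it is finite, it is therefore nondecreasing, concave, right continuous, and continuous in the interior. The same holds for $\lambda\mapsto v_{s,\lambda}(f)$.

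Since $d\in\pi A^\times+t^eA$, the geometric series gives $v_1(\pi/d)\ge0$. So $v_{1/q}(\pi/d_j)\ge0$ for $j\ge1$. By \eqref{eq:ell}, every $f=\sum c_mb_m\in D_i$ satisfies
\begin{equation}\label{eq:ellbound}
v_1(\ell(f))\ge0,\qquad v_{1/q}\big((\ell(f)-c_1)/d\big)\ge-1 .
\end{equation}
By Proposition \ref{prop:bounded} and \eqref{eq:P}, it follows that $v_{1/q}(\omega)>-\infty$ and $v_{1/q}(P_m)>-\infty$ for all $m$.

\begin{lem}\label{lem:max}
Let $0<\sigma<1$, and let $Q$ be a product of powers of $t$ and $d$. Let $f\in B_0$ satisfy $v_\sigma(f)>-\infty$. If $Qf=f_0+f_1$ with $f_0\in A$, then
\[
v_\sigma(f)\ge\min\big(0,\ v_\sigma(f_1)-v_\sigma(Q)\big).
\]
\end{lem}

\begin{proof}
Suppose not. By right continuity, we have $v_s(f)<0$ and $v_s(Qf)<v_s(f_1)$ for all $s\ge\sigma$ close to $\sigma$. For these $s$,
\[
v_s(f)=v_s(f_0)-v_s(Q).
\]
The function $v_s(Q)$ is linear on $[0,1]$. So the right hand side is concave on $[0,1]$ and nonnegative at $0$. As it is negative at $\sigma$, it decreases strictly to the right of $\sigma$. But $v_s(f)$ is nondecreasing.
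\end{proof}

\subsection{Modules of type $\mu$}

\begin{prop}\label{prop:type}
If $\cP$ is of type $\mu$ and $a$-integral in direction $i$, then $\epsilon\in G(D_i)$.
\end{prop}

\begin{proof}
\emph{Step 1: coordinates.} Write $X=\mu(d)g$ with $g\in G(A)$. Put
\[
\epsilon^\circ=\mu(d/d')\,\epsilon,\qquad\xi=g'\phi(\epsilon)g^{-1}.
\]
Then \eqref{eq:eps} becomes $\epsilon^\circ=\mu(d)\xi\mu(d)^{-1}$. The element $\mu(d/d')$ lies in $G(A[[y]])$ and is congruent to $1$ modulo $y$.

Let $\fa$ be the augmentation ideal of $G_\O$, graded by the action $z\mapsto\mu^{-1}z\mu$. Choose homogeneous elements $\tau_l\in\fa$ which lift a basis of $\fa/\fa^2$. Their weights $j_l$ are at most $h$. Put $u_l=\tau_l(\epsilon^\circ)\in K_i[1/\pi]$. Then
\begin{equation}\label{eq:coord}
d^hu_l=d^{h-j_l}\tau_l(\xi).
\end{equation}
By hypothesis, $u_l\in K_i+\fn_i^{a+1}$. The $\tau_l$ are formal coordinates of $G_\O$ along the identity. So the entries of $\epsilon^\circ-1$ are power series in the $u_l$, with coefficients in $\O$ and without constant term.

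\emph{Step 2: two families of valuations.} We treat the following two cases together. In both we put $\sigma=s/q$.
\begin{itemize}
\item[(A)] $s=1$ and $\lambda>0$; \ $W=v_{1,\lambda}$, \ $W^*=v_{1/q,\lambda}$, \ $\beta_m=\gamma_m$.
\item[(B)] $0<s\le1$ and $\lambda=0$; \ $W=v_s$, \ $W^*=v_\sigma$, \ $\beta_m=b_m$.
\end{itemize}
In either case,
\begin{align*}
W\Big(\sum c_m\beta_m\Big)&=\inf\,\big(v_s(c_m)+ms/e+m\lambda\big),\\
W^*\Big(\sum c_m\beta_m\Big)&=\inf\,\big(v_\sigma(c_m)+m\sigma/e+m\lambda\big).
\end{align*}
Moreover, $A[[x]]\subset\prod_m A\beta_m$, and $W\ge s/e$ on $K_i$. In case (A), the latter uses $v_{1,\lambda}\ge v_{1,0}=v_1$. We also have
\begin{equation}\label{eq:gain}
W^*(\phi(f))\ge W(f)+\sigma\qquad(f\in xB_i).
\end{equation}
In case (B) this is \eqref{eq:val2}. In case (A), the identity
\[
\phi(y)=\frac\pi{d_1}\Big(d^q\gamma_q+\sum_{0<l<q}\frac1\pi\binom qlt^{q-l}d^ly^l\Big)
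\]
shows that $W^*(\phi(y))\ge\sigma+1/e+\lambda$. By Lemma \ref{lem:pd} (1), we get $W^*(\phi(\gamma_m))\ge m(\sigma+1/e+\lambda)$, and \eqref{eq:gain} follows.

\emph{Step 3: if $W(\epsilon-1)\ge0$, then $W(\epsilon-1)>0$.} By \eqref{eq:gain}, we have $W^*(\xi-g'g^{-1})\ge\sigma$, and $g'g^{-1}\in G(A[[x]])$. Let $u=\sum_{m\ge1}c_m\beta_m$ be one of the $u_l$. By \eqref{eq:coord}, we can write
\[
d^hc_m=f_0+f_1,\qquad f_0\in A,\qquad v_\sigma(f_1)+m\sigma/e+m\lambda\ge\sigma .
\]
We have $v_\sigma(c_m)>-\infty$. In case (B) this holds because $u\in D_i[1/\pi]$. In case (A) it holds because $c_m$ is a polynomial over $A[1/\pi]$ in the entries of $P_1,\dots,P_m$.

Put $r=\max(0,a+1-m)$, and write $c_m=c^\circ+t^rf$ with $c^\circ$ a polynomial in $t$ of degree $<r$. The part $c^\circ$ depends only on $u$ modulo $\fn_i^{a+1}$. Since $u\in K_i+\fn_i^{a+1}$, we have $W(c^\circ\beta_m)\ge s/e$. Lemma \ref{lem:max}, with $Q=t^rd^h$, shows that $v_\sigma(f)$ is at least one of the three numbers
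\[
0,\qquad v_\sigma(c^\circ)-r\sigma/e,\qquad v_\sigma(f_1)-h\sigma-r\sigma/e .
\]
The second number is at least $v_s(c^\circ)-rs/e$, because $c^\circ$ has degree $<r$. Now
\[
W(t^rf\beta_m)\ge v_\sigma(f)+(r+m)s/e+m\lambda .
\]
In the first two cases this is at least $s/e$. In the third case, since $r+m\ge a+1$, it is at least
\[
(1-h)\sigma+(r+m)(s-\sigma)/e\ge\sigma\eta .
\]
Hence $W(u_l)\ge\min(s/e,\sigma\eta)>0$ for all $l$. By Step 1, $W(\epsilon^\circ-1)>0$, and so $W(\epsilon-1)>0$.

\emph{Step 4: continuity.} We may assume that $\epsilon\ne1$. By Proposition \ref{prop:bounded}, $v_s(\epsilon-1)$ is finite for $s\ge0$. The function $\lambda\mapsto v_{1,\lambda}(\epsilon-1)$ is continuous on $(0,\infty)$ and tends to $\infty$. By Step 3 in case (A), it never vanishes, so it is positive. Letting $\lambda\to0$ gives $v_1(\epsilon-1)\ge0$.

In the same way, $s\mapsto v_s(\epsilon-1)$ is continuous on $(0,1]$ and nonnegative at $1$. By case (B), it never vanishes. Letting $s\to0$ gives $\epsilon\in G(D_i)$.
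\end{proof}

\subsection{Residues and modules of generic type $\mu$}\label{ss:generic}

In this subsection, $E=\Q_p$ and $\cP$ is generically of type $\mu$. The coordinates $\tau_l$ are no longer available. Instead, we use the fact that equation \eqref{eq:omega} is linear.

\begin{prop}\label{prop:first}
Assume that $\cP$ is $a$-integral in direction $i$, or that $a\le e$ and $\Theta_i\in\fg\otimes R$. Then $v_1(\epsilon-1)\ge1/e$. In particular, $\cP$ is $e$-integral in direction $i$.
\end{prop}

\begin{proof}
In the first case, put $r=a$ and $Q=t^a$, and let $\omega^\circ$ be the part of $\omega$ of degree $<a$ in $t$. In the second case, put $r=e$ and $Q=d$, and let $\omega^\circ\in\fg\otimes A$ lift $\Theta_i$. In both cases $r\ge a$, and $v_s(Q)=rs/e$ for $s\le1$. Write $\omega=\omega^\circ+Qf$. By \eqref{eq:ellbound} and Proposition \ref{prop:bounded},
\[
v_1(\omega^\circ)\ge0,\qquad v_{1/p}(\omega^\circ)-\frac r{pe}\ge-\frac re,\qquad v_{1/p}(f)>-\infty .
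\]
Suppose that $v_1(\omega)=-\rho<0$. By \eqref{eq:omega},
\[
d^{h-1}Qf=d^h\partial(X)X^{-1}-d^{h-1}\omega^\circ+(p/d_1)\,t^{p-1}d^h\Ad(X)\phi(\omega).
\]
By \eqref{eq:bounded}, the first term on the right has entries in $A$, and the last term has $v_{1/p}\ge(p-1)/(pe)-\rho$. Applying Lemma \ref{lem:max} to each entry gives
\[
v_1(f)\ge v_{1/p}(f)\ge\min\Big(-\frac re,\ -\rho-\frac re+\frac\eta p\Big).
\]
Hence $v_1(\omega)>-\rho$, a contradiction.

So $v_1(\omega)\ge0$. The operator $d\,\partial$ does not decrease $v_1$ on $B_0$, so \eqref{eq:P} gives $v_1(P_m)\ge0$ for all $m$. As $y^m/m!$ is a unit multiple of $\gamma_m$, we obtain $v_1(\epsilon-1)=v_{1,0}(\epsilon-1)\ge1/e$. In particular, if $\beta_i+m\le e$, the coefficient of $\underline t^\beta b_m$ in $\epsilon$ has valuation $>-1$, and is therefore integral.
\end{proof}

\begin{lem}\label{lem:conj}
Let $\fa$ be the augmentation ideal of $G_A$. For $f\in\fa$, the function $f^X\colon z\mapsto f(XzX^{-1})$ lies in $\sum_{r\ge1}d^{-hr}\fa^r$.
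\end{lem}

\begin{proof}
The $A$-module $\fa/\fa^{r+1}$ is finite free, with graded pieces $\operatorname{Sym}^l(\fa/\fa^2)$ for $1\le l\le r$. Over $V$, conjugation by $\mu(d)$ acts on it with a pole of order at most $hr$. Hence $f^X\in d^{-hr}\fa+\fa^{r+1}[1/d]$ for every $r$. Since $\fa\cap\fa^r[1/d]=\fa^r$, induction gives
\[
f^X\in\sum_{l\le r}d^{-hl}\fa^l+\fa^{r+1}[1/d].
\]
For large $r$, the remainder lies in $d^{-hr}\fa\cap\fa^{r+1}[1/d]=d^{-hr}\fa^{r+1}$.
\end{proof}

\begin{prop}\label{prop:generic}
If $\cP$ is $a$-integral in direction $i$, then $\epsilon\in G(D_i)$.
\end{prop}

\begin{proof}
For $0\le s\le1$, extend $v_s$ from $D_i[1/p]$ to $D_i[1/pd]$ by $\bar v_s(d^{-r}f)=v_s(f)-rs$. For each element, $\bar v_s$ is a concave function of $s$. The elements of $G(D_i[1/pd])$ with $\bar v_s\ge0$ form a subgroup $G_s$.

Put $J=K_i\cap\fn_i^{a+1}$. By hypothesis, $\epsilon$ defines a point of $G(D_i/J)$. The ring $D_i$ is the limit of the nilpotent thickenings $D_i/(K_i\cap\fn_i^r)$ of $D_i/J$, and $G$ is smooth. So this point lifts to some $\tilde\epsilon\in G(D_i)$. Write $\epsilon=\tilde\epsilon z$. Then $z-1\in M_N(J[1/p])$ and $v_s(z)=v_s(\epsilon)$. Equation \eqref{eq:eps} becomes
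\begin{equation}\label{eq:factor}
\epsilon=U\cdot X\phi(z)X^{-1},\qquad U=X'\phi(\tilde\epsilon)X^{-1}\in G(D_i[1/d]).
\end{equation}
For $s\le1$, inequality \eqref{eq:val2} and the inclusion $J\subset\fn_i^{a+1}$ give
\[
v_s(\phi(z)-1)\ge v_{ps}(z-1)+s\ge v_s(z-1)+(h+\eta)s .
\]
By Lemma \ref{lem:conj}, it follows that $X\phi(z)X^{-1}\in G_s$ whenever $v_s(\epsilon)\ge-\eta s$.

By Proposition \ref{prop:first}, $v_1(\epsilon)\ge0$. So \eqref{eq:factor} gives $U\in G_1$. Clearly $U\in G_0$. By concavity, $U\in G_s$ for all $s\in[0,1]$. Using \eqref{eq:factor} again, we see that $v_s(\epsilon)\ge-\eta s$ implies $v_s(\epsilon)\ge0$. Since $v_s(\epsilon)$ is continuous on $(0,1]$, it is nonnegative there. Letting $s\to0$ gives $\epsilon\in G(D_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are necessary by Propositions \ref{prop:descent} and \ref{prop:bounded}. Assume that they hold. By Proposition \ref{prop:descent}, we must show that $\epsilon_i\in G(D_i)$ for each $i$. If $e_i\ge1$, this is Proposition \ref{prop:type} or Proposition \ref{prop:generic}.

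Let $e_i=0$. By Proposition \ref{prop:bounded}, there is a least $l\ge0$ such that $z=\pi^l(\epsilon_i-1)$ has entries in $K_i$. Suppose that $l\ge1$. By \eqref{eq:linear}, we have $d^Hz\equiv X_1\phi(z)X_2$ modulo $\pi$. Give $\underline t^\beta b_m$ the degree $\beta_i+m$, and let $r\ge1$ be the least degree which occurs in $z$ modulo $\pi$. As $d$ is a nonzerodivisor on $A/(\pi,t_i)$, degree $r$ also occurs in $d^Hz$ modulo $\pi$. But only degrees $\ge qr$ occur in $X_1\phi(z)X_2$ modulo $\pi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
In (1) and (2) all $a_i$ vanish, and in (1) transversality holds by Remark \ref{rem:h1}. The inequality in (3) says that $a_i\le e_i$. The conditions in (3) are necessary by Proposition \ref{prop:bounded}. Conversely, they imply $a_i$-integrality, trivially if $e_i=0$ and by Proposition \ref{prop:first} otherwise.
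\end{proof}

For Corollary \ref{cor:lattice} and for the next section, we recall three facts about the case $E=\Q_p$, $n=1$.
\begin{itemize}
\item[(F1)] The \'etale realization is an equivalence from prismatic $F$-crystals on $(R)_\Prism$ to lattices in crystalline representations of $\Gamma$ \cite[Theorem 5.6]{BS2}. After inverting $d$ and completing, it is an equivalence onto all $\Z_p$-representations of $\Gamma$, and likewise modulo $p$ \cite[Corollaries 3.7 and 3.8]{BS2}.
\item[(F2)] Evaluation at $(A,(d))$ corresponds to restriction to $\Gamma_\infty$. The elementary divisors of the Frobenius at $(d)$ are the $d^{-r}$, where $r$ runs through the Hodge--Tate weights and the cyclotomic character has weight $1$; see \cite[Section 7]{BS2} and \cite[Section 1.2]{Kisin}.
\item[(F3)] The functor from Breuil--Kisin modules to $\Gamma_\infty$-representations is fully faithful. Every $\Gamma_\infty$-stable lattice in the rational representation attached to $M$ comes from a Breuil--Kisin module isogenous to $M$ \cite[Proposition 2.1.12, Lemma 2.1.15]{Kisin}.
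\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
The module $M$ of $T$ is isogenous to the module $M_0$ of a $\Gamma$-stable lattice. The isogeny identifies the two Taylor series, so $M$ is transversal. By (F2), it is generically of an $h$-bounded type. If $M$ is prismatic, the isogeny extends to the $F$-crystals, and $T$ is $\Gamma$-stable. The converse follows from (F1) and (F3). Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Optimality of the bounds}\label{s:sharp}

In this section $E=\Q_p$. We construct modules which satisfy all the conditions of Theorem \ref{thm:main} except integrality in the top degree.

\subsection{Examples from Kummer theory}

\begin{thm}\label{thm:sharp}
Let $d\in W(k_0)[t_1]$ be an Eisenstein polynomial of degree $e$, where $k_0\subset k$ is a finite field. Assume that $a=\lfloor e(h-1)/(p-1)\rfloor$ is positive. Then there are an $h$-bounded cocharacter $\mu$ of some $\GL_N$ and a Breuil--Kisin module of type $\mu$ over $(A,(d))$ with the following properties:
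\begin{enumerate}
\item It is transversal, but not prismatic.
\item It is $(a-1)$-integral in direction $1$, and $\epsilon_i=1$ for $i>1$.
\item If $e(h-p)\ge p-1$, its residues are integral.
\end{enumerate}
\end{thm}

\begin{proof}
Enlarging $k$ and adding variables changes neither $X$ nor $\epsilon_1$. So we may assume that $k=k_0$ and $n=1$. We may also take $h$ minimal for the given $a$. Then $h\ge2$ and
\[
e(h-1)<e+a(p-1)\le eh .
\]
Let $F/\Q_p$ be a finite extension containing the Galois closure of $\mathsf K$, with uniformizer $\pi_F$ and residue field $\F$. A subscript $F$ denotes $\otimes_{\Z_p}\O_F$. Thus $A_F$ is a product of copies of $\O_F[[t]]$, permuted cyclically by $\phi$.

\emph{Step 1: a character.} Choose a monic polynomial $P\in A_F$ of degree $e+a(p-1)$ with $d^{h-1}\mid P\mid d^h$. For $u\in W(k)_F^\times$, let $M_0=A_F\mathbf e_1$ have Frobenius $\mathbf e_1\mapsto uP^{-1}\mathbf e_1$. The cokernel of $d^h/P$ is killed by $d$. By \cite[Proposition 3.1.6]{Ito}, $M_0$ is therefore, over $A$, of a type with weights in $\{-h,1-h\}$. So $M_0$ is prismatic. It defines a crystalline character $\chi\colon\Gamma\to\O_F^\times$, whose Hodge--Tate weights are positive and not all equal to $1$.

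Put $\psi=\chi\chi_{\mathrm{cyc}}^{-1}$, so that $\psi\ne1$. Modulo $\pi_F$, the Frobenius multiplies $t^a\mathbf e_1$ by $ut^{-e}$. Hence $\psi\bmod\pi_F$ is unramified on $\Gamma_\infty$. It is tame and $\mathsf K_\infty/\mathsf K$ is totally wildly ramified, so it is unramified. Changing $u$ twists $\chi$ by an arbitrary unramified character. We choose $u$ so that $\psi$ is trivial on the image of $\varpi$ under the Artin map. Then $\psi\equiv1$ modulo $\pi_F$.

\emph{Step 2: an extension.} Let $\kappa\in H^1(\Gamma,\F(1))$ be the Kummer class of $\varpi$. It is nonzero, and it vanishes on $\Gamma_\infty$. By local duality, $\kappa$ lifts to $H^1(\Gamma,\O_F(\chi))$ if it is orthogonal to the image of the connecting map
\[
H^0\big(\Gamma,(F/\O_F)(\psi^{-1})\big)\to H^1(\Gamma,\F).
\]
The homomorphisms in this image factor through $\psi$. Pairing with $\kappa$ is evaluation at the Artin symbol of $\varpi$. So $\kappa$ lifts, and we obtain an extension
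\[
0\to\O_F(\chi)\to T\to\O_F\to0 .
\]
Both $H^1(\Gamma,F(\chi))$ and $H^1_f(\Gamma,F(\chi))$ have dimension $[\mathsf K:\Q_p]$, by the Euler characteristic formula and \cite[Corollary 3.8.4]{BK}, respectively. Hence $T[1/p]$ is crystalline.

\emph{Step 3: its Breuil--Kisin module.} By (F1), we obtain maps $M_0\to M\to A_F$ of prismatic Breuil--Kisin modules. By (F2), we have $M\subset F_M(\phi^*M)$. So the image $\mathfrak c$ of $M$ in $A_F$ satisfies $\mathfrak c\subset\phi(\mathfrak c)A_F$. Modulo $\pi_F$, the ideal $\mathfrak c$ is nonzero in each factor $\F[[t]]$, and comparing orders shows that it is the unit ideal. By (F3), the kernel of $M\to A_F$ is $M_0$. So in a suitable basis $\mathbf e_1,\mathbf e_2$, the Frobenius matrix and the Taylor series of $M$ are
\[
\begin{pmatrix}P^{-1}&0\\0&1\end{pmatrix}\begin{pmatrix}u&f\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}*&c\\0&1\end{pmatrix}.
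\]
Here $c\in K_F$. Also $f\in A_F$, because the inverse of the Frobenius matrix is integral.

Since $\kappa$ vanishes on $\Gamma_\infty$, some vector $\mathbf e_2+g\mathbf e_1$ in $(M/\pi_F)[1/t]$ is fixed by Frobenius. This means that $u\phi(g)+f=Pg$, which shows that $g$ has no pole. After changing $\mathbf e_2$, we may assume that $f\in\pi_FA_F$.

Let $M'$ be spanned by $\mathbf e_1$ and $\mathbf e_2/\pi_F$. Its matrices are obtained by replacing $f$ and $c$ with $f/\pi_F$ and $c/\pi_F$. So $M'$ is, over $A$, of a type $\mu$ with weights in $\{-h,1-h,0\}$, and this $\mu$ is $h$-bounded. The module $M'$ is transversal by Proposition \ref{prop:bounded}. If $c$ were divisible by $\pi_F$, then $T/\pi_F$ would split, by (F1). Hence $M'$ is not prismatic.

\emph{Step 4: the order of $c$ modulo $\pi_F$.} Carry out Steps 1--3 with $1$ in place of $a$, and mark the resulting objects with a tilde. Both $\tilde T/\pi_F$ and $T/\pi_F$ are extensions with class $\kappa$. Since $\F(1)^{\Gamma_\infty}=\F(1)^\Gamma$, there is an isomorphism of extensions which matches the two $\Gamma_\infty$-splittings. By (F1), it gives an isomorphism
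\[
(\tilde M/\pi_F)[1/t]\simeq(M/\pi_F)[1/t]
\]
with a matrix $\operatorname{diag}(g,1)$, compatible with Frobenius and with the descent data. Compatibility with Frobenius says that $\phi(g)/g$ is a unit multiple of $t^{(a-1)(p-1)}$. So $g$ is a unit multiple of $t^{a-1}$. Compatibility with the descent data says that $c\equiv p_2(g)\tilde c$ modulo $\pi_F$. As $p_2(t)=t+dy\equiv t+t^ey$ modulo $p$, we conclude that
\[
c/\pi_F\in K_F+t^{a-1}K_F[1/p].
\]
Since $t^{a-1}K\subset\fn_1^a$, the module $M'$ is $(a-1)$-integral.

Finally, if $e(h-p)\ge p-1$, then $a-1\ge e$. As $t^e\equiv d$ modulo $p$, we have $c\in\pi_FK_F+dK_F$. By Proposition \ref{prop:bounded}, the residue of $M'$ is integral.
\end{proof}

\end{document}
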